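# Exact convergence rates for the Quicksort fixed-point iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_n$ be the iterates of Rösler's Quicksort operator and $F$ the limiting Quicksort law. We find the first-order asymptotics of $F_n-F$, with exact constants, for densities and for the Kolmogorov, total variation and Wasserstein distances. We also determine the exponential rate for every centred initial law. For example, if the initial variance is wrong, then $d_2(F_n,F)\sim c\,(2/3)^n$ provided the initial law has a finite moment of order $7/2$, and no lower order suffices. This solves an open problem of Fill and Janson. We also prove their conjecture that the $d_2$-convergence is never faster than geometric.

## 1. Introduction

Put $g(u)=1+2u\ln u+2(1-u)\ln(1-u)$, so that $|g|\le1$ on $[0,1]$. For a law $G$, let $SG$ be the law of
$$UX+(1-U)X'+g(U),$$
where $X,X'\sim G$ and $U\sim\mathrm{unif}(0,1)$ are independent. The limiting Quicksort law $F$ is the unique centred fixed point of $S$ with finite variance [10]. Let $Y\sim F$, let $f$ be its density, and let $\sigma^2=EY^2=7-2\pi^2/3$.

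We identify laws with their distribution functions. Given a centred law $F_0$, let $F_n=S^nF_0$ and $Z_n\sim F_n$, and let $f_n$ be the density of $F_n$. We write $d_{KS}$, $d_{TV}$ and $d_q$ for the Kolmogorov, total variation and $L^q$-Wasserstein distances. Set
$$\lambda_a=\frac2{a+1},\qquad \lambda_\infty=0 .$$
For an integer $p\ge2$, consider the condition
$$(M_p)\qquad E|Z_0|^p<\infty\quad\text{and}\quad EZ_0^j=EY^j\ \text{ for }1\le j<p .$$
Under $(M_p)$ we put $\Delta=EZ_0^p-EY^p$, which may be zero. Condition $(M_2)$ just says that $Z_0$ is centred with finite variance.

### Previous results

Under $(M_2)$, Rösler [10] proved $d_2(F_n,F)=O((2/3)^{n/2})$. The main theorems of Fill and Janson [4, Theorems 3.2 and 3.5] state that $\|f_n-f\|_\infty$, $d_{TV}(F_n,F)$ and $d_{KS}(F_n,F)$ are $O(r^n)$ for every $r>(2/3)^{1/2}$. Their upper bounds for $d_q$ all have rate at least $(2/3)^{1/2}$ [4, Theorem 7.6].

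For lower bounds they assume $(M_p)$, $\Delta\neq0$, and finite moments of all orders. They obtain $d_{KS}=\Omega(r^n)$ for $r<\lambda_p$ and $d_2=\Omega(r^n)$ for $r<\lambda_p^{p/2}$ [4, Theorems 8.2 and 7.7]. They leave two questions open.

* **Problem** [4, Remark 7.8]. When $\operatorname{Var}Z_0\ne\sigma^2$, close the gap between $\Omega((2/3)^n)$ and $O((2/3)^{n/2})$ for $d_2(F_n,F)$.
* **Conjecture** [4, before Theorem 7.12]. The geometric lower bounds for $d_2$ in [4, Theorems 7.1 and 7.7] hold for every $F_0\ne F$, without moment assumptions.

It is also known that $S$ contracts Zolotarev's metric $\zeta_a$ by the factor $\lambda_a$; see [8] and the survey [1]. Inserted into the Fourier argument of [4], this gives $O(r^n)$ for every $r>\lambda_p$ for densities, $d_{TV}$ and $d_{KS}$ under $(M_p)$. We regard that bound as known. Passing from it to $d_q$ by the usual inequalities costs a $q$-th root, so for $p=q=2$ it does not improve Rösler's rate. I know of no earlier solution of the problem or the conjecture. The papers [5, 7] treat a different sequence, the normalized comparison counts themselves.

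### New results

Let $B_j$ have density $(p+1)u^p$ on $(0,1)$ and let $Y_j\sim F$, all independent. Define
$$V_p=\sum_{j\ge1}B_1\cdots B_{j-1}\,\{(1-B_j)Y_j+g(B_j)\}.$$
We show in Section 2 that $V_p$ has a smooth density $v_p$ whose derivatives are all integrable. Put
$$w_p=\frac{(-1)^p}{p!}\,v_p^{(p-1)} .$$
This function is not identically zero, because $v_p$ is not a polynomial.

**Theorem 1.** *Assume $(M_p)$, and let $D_n=\lambda_p^{-n}(F_n-F)$.*

*(a) For every $j\ge0$, $D_n^{(j)}\to\Delta w_p^{(j)}$ uniformly. For $j\ge1$ the convergence also holds in $L^1$. In particular,*
$$\frac{\|f_n-f\|_\infty}{\lambda_p^n}\to|\Delta|\,\|w_p'\|_\infty,\qquad \frac{d_{TV}(F_n,F)}{\lambda_p^n}\to\frac{|\Delta|}2\|w_p'\|_1,\qquad \frac{d_{KS}(F_n,F)}{\lambda_p^n}\to|\Delta|\,\|w_p\|_\infty .$$

*(b) If $Z_0$ has an everywhere finite moment generating function, then for every $z\in\mathbb C$,*
$$\lambda_p^{-n}\big(Ee^{zZ_n}-Ee^{zY}\big)\to\frac{\Delta z^p}{p!}\,Ee^{zV_p}.$$

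*(c) For $n\ge4$, $\ \|f_n-f\|_\infty\le4\cdot10^9\,(\operatorname{Var}Z_0+\sigma^2)\,(2/3)^n$.*

For $Z_0=0$ and $n=100$, the bound in (c) is below $5\cdot10^{-9}$. The bound in [4] is $0.0192$.

**Theorem 2.** *Assume $(M_p)$, let $1\le q<\infty$, and put*
$$a_*=2\Big(\frac{p+1}2\Big)^q-1,\qquad \kappa_{p,q}=\Big(\int|w_p|^q f^{1-q}\,dx\Big)^{1/q}.$$
*Then $0<\kappa_{p,q}<\infty$. If $E|Z_0|^{a_*}<\infty$, then*
$$\lambda_p^{-n}\,d_q(F_n,F)\to\kappa_{p,q}|\Delta| .$$

For $F_0\ne F$, let $p(F_0)$ be the least positive integer $p$ such that $E|Z_0|^p=\infty$ or $EZ_0^p\ne EY^p$. It is finite because $F$ is determined by its moments. Also let
$$\alpha=\sup\{a:E|Z_0|^a<\infty\}\in[1,\infty].$$

**Theorem 3.** *Let $F_0\neq F$ be centred and $p=p(F_0)$. If $q\ge1$ and $E|Z_0|^q<\infty$, then*
$$\limsup_{n\to\infty}d_q(F_n,F)^{1/n}=\max\{\lambda_p,\ \lambda_\alpha^{1/q}\}.$$
*For $d_{KS}$, $d_{TV}$ and $\|f_n-f\|_\infty$, the corresponding upper limit equals $\max\{\lambda_p,\lambda_\alpha\}$.*

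The order $a_*$ in Theorem 2 is therefore optimal: the conclusion fails for every initial law with $\alpha<a_*$.

These two theorems solve the Problem. If $EZ_0=0$ and $\operatorname{Var}Z_0\ne\sigma^2$ is finite, the exponential rate of $d_2$ is
$$\max\Big\{\frac23,\ \sqrt{\frac2{\alpha+1}}\Big\}.$$
So every rate between the two earlier bounds occurs. If $E|Z_0|^{7/2}<\infty$, then
$$d_2(F_n,F)\sim\kappa_{2,2}\,|\operatorname{Var}Z_0-\sigma^2|\,(2/3)^n .$$

**Theorem 4.** *Let $F_0\ne F$ be centred and $p=p(F_0)$. Put $k=p+1$ if $p$ is odd and $E|Z_0|^p=\infty$, and $k=p$ otherwise. There is $C<\infty$ such that, for all large $n$, each of $d_{KS}(F_n,F)$, $d_{TV}(F_n,F)$, $\|f_n-f\|_\infty$ and $d_q(F_n,F)$, $q\geq 1$, is at least $n^{-C}\lambda_k^n$.*

Since $\lambda_k\ge\lambda_p^{p/2}$, this proves the Conjecture, with a strictly better rate when $p\ge3$. (If $F_0$ is not centred, then $d_2(F_n,F)$ is infinite or at least $|EZ_0|$.) Remark 6.2 shows that the exceptional case $k=p+1$ is needed.

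The proofs use Lindeberg's replacement method and the usual change of measure along a branch of a branching random walk, as in [6]. Applying Landau–Kolmogorov interpolation to the Quicksort density is an idea from Fill and Hung [2]. Exact Wasserstein constants in the central limit theorem, analogous to Theorem 2, are due to Rio [9].

## 2. Preliminaries

Write $\langle x\rangle=1+|x|$. Positive constants $c,C$ may depend on the initial laws and on fixed parameters. They never depend on $n$, $x$ or a test function. We use the following published facts.

* **(F1)** $Ee^{t|Y|}<\infty$ for all $t$ [10]. The density $f$ is smooth and everywhere positive [3].
* **(F2)** For any law $G$ and $n\ge j+3$, the density of $S^nG$ is $C^j$, and its $j$-th derivative is bounded by a constant depending only on $j$. For $n\ge4$, the characteristic function of $S^nG$ has modulus at most $103215\,|t|^{-5/2}$ [4, Theorems 3.1 and 2.1].
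* **(F3)** If $b\ge1$ and $E|Z_0|^b<\infty$, then $\sup_nE|Z_n|^b<\infty$ [4, Lemma 7.2]. If $Z_0$ is centred with an everywhere finite moment generating function, then $\sup_nEe^{t|Z_n|}<\infty$ for all $t$ [4, Theorem 5.1].
* **(F4)** If $Z_0$ is centred, $N\ge7$ and $E|Z_0|^N<\infty$, then $d_N(F_n,F)^N=O(\lambda_N^n)$ [4, Theorem 7.6].

### An exact formula for differences

Let $G,H$ be laws, and put $G_n=S^nG$, $H_n=S^nH$. Let $\mathbf U=(U_1,U_2,\dots)$ be independent uniform variables, and set
$$\Pi_0=1,\qquad\Pi_j=U_1\cdots U_j,\qquad W_j=\Pi_{j-1}-\Pi_j .$$
For given $n$, take $X_j\sim\frac12(G_{n-j}+H_{n-j})$ for $1\le j\le n$, independent of each other and of $\mathbf U$. Put
$$R_{n,m}=\sum_{j=1}^m\{W_jX_j+\Pi_{j-1}g(U_j)\},\qquad R_n=R_{n,n}.$$

For $\theta\ge0$, let $P_\theta$ be the measure under which the $U_j$ are independent with density $(\theta+1)u^\theta$, all other variables being unchanged. On events that involve $\mathbf U$ only through $U_1,\dots,U_m$, its density with respect to $P=P_0$ is $(\theta+1)^m\Pi_m^\theta$. Under $P_\theta$, the variables $-\ln\Pi_j$, $j\ge1$, are the points of a Poisson process of rate $\theta+1$.

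**Lemma 2.1.** *For $m\le n$,*
$$\int\varphi\,d(G_n-H_n)=2^m\,E\int\varphi(R_{n,m}+\Pi_mx)\,d(G_{n-m}-H_{n-m})(x).\tag{2.1}$$
*Consequently,*
$$\lambda_\theta^{-n}\int\varphi\,d(G_n-H_n)=E_\theta\Big[\Pi_n^{-\theta}\int\varphi(R_n+\Pi_nx)\,d(G-H)(x)\Big].\tag{2.2}$$

Here the integrals are assumed to converge absolutely. By (F3), they do in every application below.

*Proof.* The function $\Phi(x,y)=E\varphi(Ux+(1-U)y+g(U))$ is symmetric. Hence
$$\int\varphi\,d(SG-SH)=\iint\Phi(x,y)\,d(G-H)(x)\,d(G+H)(y).$$
This gives (2.1) for $m=1$, and iteration gives the general case. For (2.2), take $m=n$ and change the measure. ∎

**Lemma 2.2.** *Let $G,H$ be centred and fix $\theta\ge0$.*

*(i) If $G,H$ have finite absolute moments of order $b\ge1$, then $\sup_nE_\theta|R_n|^b<\infty$. If their moment generating functions are everywhere finite, then $\sup_nE_\theta e^{t|R_n|}<\infty$ for all $t$.*

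*(ii) If $G,H$ have finite variances, then under $P_p$ the variables $R_n$ converge in law to $V_p$.*

*Proof.* (i) We have $|R_n|\le\sum_{j\le n}W_j|X_j|+\sum_{j\ge0}\Pi_j$. Since $\sum W_j\le1$, Jensen's inequality and (F3) control the first sum. For the second, Campbell's formula gives
$$E_\theta\exp\Big(t\sum_{j\ge1}\Pi_j\Big)=\exp\Big((\theta+1)\int_0^1\frac{e^{ty}-1}y\,dy\Big)<\infty .$$

(ii) By Rösler's bound, $e_i:=d_1(\frac12(G_i+H_i),F)\to0$. Take $B_j=U_j$ and couple each $X_j$ optimally with $Y_j$. With $\beta=(p+1)/(p+2)$,
$$E_p|R_n-V_p|\le\sum_{j\le n}\beta^{j-1}e_{n-j}+C\beta^n\to0.\qquad∎$$

### Interpolation and smoothing

The next lemma is a local Landau–Kolmogorov inequality.

**Lemma 2.3.** *Given $j\ge0$ and $\varepsilon\in(0,1)$, there are $N>j$ and $C$ with the following property. Let $J$ be an interval of length one, $u\in C^N(J)$ and $0\le\tau\le1$. If $\sup_J|u^{(N)}|\le K$ and $\int_J|u|\le K\tau$, then $\sup_J|u^{(j)}|\le CK\tau^{1-\varepsilon}$.*

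*Proof.* We may assume $\tau>0$. On a subinterval of length $h$, compare $u$ with a Taylor polynomial of degree $N-1$. They differ by at most $Kh^N$, and their $j$-th derivatives differ by at most $Kh^{N-j}$. Scaling and the equivalence of norms on polynomials of degree less than $N$ give
$$|u^{(j)}|\le CK\,(h^{-j-1}\tau+h^{N-j})$$
on that subinterval. Take $h=\tau^{1/(N+1)}$, with $N$ so large that $(j+1)/(N+1)\le\varepsilon$. ∎

**Lemma 2.4.** *Let $G,H$ have finite absolute moments of order $a>1$. Fix $0\le b<a$, $\theta\ge0$ and integers $m>i\ge0$. For all large $n$, all $x$, and all $\varphi\in C_c^\infty$ with $|\varphi|\le\langle\cdot\rangle^b$,*
$$E_\theta\Big|E_\theta\big[\varphi^{(i)}(R_{n,m}+\Pi_mx)\,\big|\,\mathbf U\big]\Big|\le C\langle x\rangle^b .$$

*Proof.* Let $\rho$ be the density of $G_n$ or $H_n$, with $n$ large, and put $\pi_l=\int_l^{l+1}\rho$. By (F2), Lemma 2.3 and Hölder's inequality,
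$$\int\langle y\rangle^b|\rho^{(i)}|\,dy\le C\sum_{l\in\mathbb Z}\langle l\rangle^b\pi_l^{1-\varepsilon}\le C\Big(\sum_l\langle l\rangle^a\pi_l\Big)^{1-\varepsilon}\Big(\sum_l\langle l\rangle^{(b-a(1-\varepsilon))/\varepsilon}\Big)^{\varepsilon}.$$
For small $\varepsilon$ this is bounded in $n$, by (F3). The same bound therefore holds for the densities of $X_1,\dots,X_m$.

Given $\mathbf U$, choose $l\le m$ with $W_l\ge(1-\Pi_m)/m$. Condition also on the $X_j$ with $j\ne l$. Then $R_{n,m}+\Pi_mx=r+W_lX_l$, where $|r|\le m+|x|+\sum_{j\ne l}|X_j|$. Integrating by parts $i$ times against the density of $X_l$ bounds the conditional expectation by $CW_l^{-i}\langle r\rangle^b$.

The quantity in the lemma is thus at most $C\langle x\rangle^bE_\theta(1-\Pi_m)^{-i}$. This expectation is finite because $m>i$ and
$$P_\theta(1-\Pi_m\le s)\le P_\theta(U_1\ge1-s)^m\le((\theta+1)s)^m.\qquad∎$$

Apply the lemma with $G=H=F$, $b=0$ and $\theta=p$. In this case $V_p$ has the law of $R_{n,m}+\Pi_mV'$, where $V'$ is an independent copy of $V_p$. So $|E\varphi^{(i)}(V_p)|\le C_i\|\varphi\|_\infty$ for every $i$. All distributional derivatives of the law of $V_p$ are therefore finite measures. Hence $V_p$ has a smooth density whose derivatives are integrable and vanish at infinity.

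## 3. Proof of Theorem 1

**Proposition 3.1.** *Let $a>1$ be real and $k=\lceil a\rceil$. Let $G,H$ be centred laws with finite absolute moments of order $a$ and equal moments of orders $1,\dots,k-1$.*

*(i) If $\psi\in C^k$ and $|\psi^{(i)}|\le\langle\cdot\rangle^a$ for $0\le i\le k$, then $|\int\psi\,d(G_n-H_n)|\le C\lambda_a^n$.*

*(ii) Put $u_n=\lambda_a^{-n}(G_n'-H_n')$. Let $u=0$ if $a<k$, and $u=w_k'\int x^k\,d(G-H)$ if $a=k$. Then for all $j\ge0$ and $0\le b<a$,*
$$\|u_n^{(j)}-u^{(j)}\|_\infty+\int\langle x\rangle^b\,|u_n^{(j)}-u^{(j)}|\,dx\to0 .$$

*Proof.* (i) Let $\mathcal R(r,y)=\psi(r+y)-\sum_{i<k}\psi^{(i)}(r)y^i/i!$. Then $|\mathcal R(r,y)|\le C\langle r\rangle^a|y|^a$. For $|y|\le1$ this follows from Taylor's theorem, and for $|y|>1$ it follows by bounding each term. Since the lower moments agree, (2.2) gives
$$\lambda_a^{-n}\int\psi\,d(G_n-H_n)=E_a\int\Pi_n^{-a}\,\mathcal R(R_n,\Pi_nx)\,d(G-H)(x).\tag{3.1}$$
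The right side is bounded by Lemma 2.2(i).

(ii) *Step 1: convergence as distributions.* Let $\psi\in C_c^\infty$. The function
$$|y|^{-a}\,\big|\mathcal R(r,y)-\mathbf 1_{\{a=k\}}\psi^{(k)}(r)y^k/k!\big|$$
is bounded, and it tends to zero as $y\to0$, uniformly in $r$. Also $\Pi_n\to0$ almost surely. If $a<k$, dominated convergence shows that (3.1) tends to $0$. If $a=k$, dominated convergence and Lemma 2.2(ii) show that it tends to
$$\frac{E\psi^{(k)}(V_k)}{k!}\int x^k\,d(G-H).$$
In both cases $\int\psi u_n\to\int\psi u$.

*Step 2: uniform bounds.* Fix $j$ and $b<a$, and put $m=j+k+1$. Let $\varphi\in C_c^\infty$ satisfy $|\varphi|\le\langle\cdot\rangle^b$. By (2.1),
$$\int\varphi^{(j)}\,d(G_n-H_n)=\int\psi\,d(G_{n-m}-H_{n-m}),\qquad\psi(x)=2^mE\varphi^{(j)}(R_{n,m}+\Pi_mx).$$
For $0\le i\le k$ and large $n$, Lemma 2.4 gives
$$|\psi^{(i)}(x)|=2^m\big|E\big[\Pi_m^i\,\varphi^{(i+j)}(R_{n,m}+\Pi_mx)\big]\big|\le C\langle x\rangle^b .$$
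By part (i), $|\int\varphi\,u_n^{(j)}|\le C$. Taking the supremum over $\varphi$ yields
$$\limsup_n\int\langle x\rangle^b|u_n^{(j)}|\,dx<\infty\qquad(j\ge0,\ 0\le b<a).\tag{3.2}$$

*Step 3: compactness.* We have $\|u_n^{(j)}\|_\infty\le\|u_n^{(j+1)}\|_1$ for large $n$. So (3.2), the Arzelà–Ascoli theorem and Step 1 show that $u_n^{(j)}\to u^{(j)}$ locally uniformly for every $j$. Using (3.2) with an exponent $b'\in(b,a)$ controls the tails and gives convergence in the weighted $L^1$ norm. Uniform convergence follows from $L^1$ convergence of the next derivative. ∎

*Proof of Theorem 1(a).* Apply Proposition 3.1 with $G=F_0$, $H=F$ and $a=p$. This gives the cases $j\ge1$. Integrating the case $j=1$ gives $j=0$. ∎

*Proof of Theorem 1(b).* By (2.2), the left side equals
$$E_p\Big[e^{zR_n}\cdot\Pi_n^{-p}\int e^{z\Pi_nx}\,d(F_0-F)(x)\Big].$$
The second factor is bounded and tends almost surely to $\Delta z^p/p!$. By Lemma 2.2, the first factor is uniformly integrable and converges in law to $e^{zV_p}$. ∎

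*Proof of Theorem 1(c).* Let $\phi_n$ and $\phi$ be the characteristic functions of $F_n$ and $F$. Put $\delta_n=\phi_n-\phi$ and $A^2=\operatorname{Var}Z_0+\sigma^2$. By (2.1),
$$|\delta_{n+1}(t)|\le\int_0^1|\delta_n(ut)|\,\big|(\phi_n+\phi)((1-u)t)\big|\,du.\tag{3.3}$$
Since $|\delta_0(t)|\le A^2t^2/2$, induction gives $|\delta_n(t)|\le\frac12A^2t^2(2/3)^n$.

Put $s=|t|/102$, $\Phi(s)=\min(1,s^{-2})$ and $\Psi(s)=\min(s^2,25^4s^{-2})$. Then $\int_0^\infty\Phi=2$ and $\int_0^\infty\Psi=\frac43\,25^3$. By (F2), $|\phi_n(t)|$ and $|\phi(t)|$ are at most $\Phi(s)$ for $n\ge4$. We claim that
$$|\delta_n(t)|\le\tfrac12\,102^2A^2(2/3)^n\,\Psi(s)\qquad(n\ge4).$$
For $s\le25$ this has just been shown. For $s>25$ and $n=4$ it follows from $|\delta_4(t)|\le2s^{-2}$ and $A^2>0.4$. For the induction step, use (3.3) and split the integral at $u=1/2$. When $s>25$,
$$2\int_0^1\Psi(us)\Phi((1-u)s)\,du\le2\Big(\frac4{s^2}\cdot\frac{4\cdot25^3}{3s}+\frac{4\cdot25^4}{s^2}\cdot\frac2s\Big)=\frac{16+32/75}{s}\,\Psi(s)\le\frac23\Psi(s).$$
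This proves the claim. Fourier inversion now gives $\|f_n-f\|_\infty\le\frac2{3\pi}2550^3A^2(2/3)^n$, and $\frac2{3\pi}2550^3<4\cdot10^9$. ∎

## 4. Proof of Theorem 2

To pass from distribution functions to quantiles we must divide by $f$, which is extremely small in the tails. We therefore compare both $f$ and $F_n-F$ with
$$T(x)=\min\{F(x),1-F(x)\}.$$

**Lemma 4.1.** *For every $\varepsilon\in(0,1)$,*
$$c\,T(x)^{1+\varepsilon}\le f(x)\le C\,T(x)^{1-\varepsilon}.\tag{4.1}$$
*For every $N\geq2$ and all $s\ge0$,*
$$F(x+s)\le C_N\big(F(x)+s^N\big),\qquad1-F(x-s)\le C_N\big(1-F(x)+s^N\big).\tag{4.2}$$

*Proof.* The upper bound in (4.1) is Lemma 2.3 applied to $f$ on $[x-1,x]$ and on $[x,x+1]$. It shows that $F^{1/N}$ and $(1-F)^{1/N}$ are Lipschitz, which gives (4.2).

For the lower bound, let $Y',Y''\sim F$ be independent. Put $L=|Y'-Y''|$ and $h(u)=uY'+(1-u)Y''+g(u)$, so that $h(U)\sim F$. The event
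$$\mathcal E=\Big\{\min_{[0,1]}h\le x<\max(Y',Y'')\Big\}$$
has probability at least $F(x)-F(x)^2\ge T(x)/2$.

Fix $Y',Y''$ in this event. By symmetry we may assume $Y'\ge Y''$. Let $u_1=1-1/(10(1+L))$. Since $g(0.9)>0.3$, for $u\ge u_1$ we have
$$h(u)=Y'-(1-u)L+g(u)>x+0.2 .$$
For $u\le u_1$ we have
$$h'(u)=L+2\ln\frac u{1-u}\le5(1+L).$$
Let $0<\delta<0.2$. Within $[0,u_1]$, the function $h$ crosses $(x,x+\delta]$ upwards with slope at most $5(1+L)$. The set of $u$ with $h(u)\in(x,x+\delta]$ therefore has measure at least $\delta/(5(1+L))$.

Taking expectations and letting $\delta\to0$ gives $f(x)\ge\frac15E[\mathbf 1_{\mathcal E}/(1+L)]$. By Hölder's inequality,
$$P(\mathcal E)^{1+\varepsilon}\le E\Big[\frac{\mathbf 1_{\mathcal E}}{1+L}\Big]\,\big(E(1+L)^{1/\varepsilon}\big)^{\varepsilon}.$$
The last factor is finite by (F1), and the lower bound follows. ∎

**Lemma 4.2.** *Assume $(M_p)$ and that $Z_0$ has moments of all orders. Let $\varepsilon,\rho\in(0,1)$. For all large $n$ and all $x$,*
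$$|F_n(x)-F(x)|\le C\lambda_p^n\,\big(T(x)+\rho^n\big)^{1-\varepsilon}.$$

*Proof.* Use the notation of Section 2 with $G=F_0$ and $H=F$. Let $\xi\sim\frac12(F_0+F)$ be independent of everything else, and put $\tau(x)=\min\{1,F(x)+\rho^n\}$. We first show that
$$P_p(R_n-\Pi_n|\xi|\le x)\le C\tau(x)^{1-\varepsilon}.\tag{4.3}$$

Let $0\le m\le n/2$ and $N\ge7$. For $j\le m$, couple $X_j$ with $Y_j\sim F$ so that $E|X_j-Y_j|^N\le d_N(F_{n-j},F)^N$. Do this independently for different $j$ and independently of $\mathbf U$. By (F4), these moments are at most $C\lambda_N^m$. With a further independent $Y'\sim F$, define
$$Y^{[m]}=\sum_{j\le m}\{W_jY_j+\Pi_{j-1}g(U_j)\}+\Pi_mY' .$$
Under $P$ this variable has law $F$, by the fixed-point equation. Hence
$$P_p(Y^{[m]}\le y)\le(p+1)^mF(y).$$
Moreover,
$$R_n-Y^{[m]}=\sum_{j\le m}W_j(X_j-Y_j)+\Pi_m(R'-Y'),$$
where $R'$ is independent of $\Pi_m$ and distributed as $R_{n-m}$.

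Put $\gamma_N=(p+1)/(p+1+N)$. Then $E_p\Pi_m^N=\gamma_N^m$ and $\gamma_N\ge\lambda_N$. Jensen's inequality and Lemma 2.2(i) give
$$E_p\big(|R_n-Y^{[m]}|+\Pi_n|\xi|\big)^N\le C\gamma_N^m,$$
with $C$ independent of $m$ and $n$. By Markov's inequality, the left side of (4.3) is at most
$$(p+1)^mF(x+2^{-m/N})+C(2\gamma_N)^m .$$

Choose $\eta\in(0,\rho^2]$ with $\eta^{-\varepsilon}\ge p+1$. Next choose $N$ with $2\gamma_N\le\eta$, and then $N'$ with $(p+1)2^{-N'/N}\le\eta$. By (4.2) with exponent $N'$, the last display is at most
$$C\big((p+1)^mF(x)+\eta^m\big).$$
Take $m=\lfloor\ln\tau(x)/\ln\eta\rfloor$, which lies in $[0,n/2]$. Then $\eta^m\le\tau(x)/\eta$ and $(p+1)^m\le\tau(x)^{-\varepsilon}$. This proves (4.3).

Now define
$$I_n(x)=\lambda_p^{-n}\int\frac{(x-y)_+^p}{p!}\,d(F_n-F)(y),$$
so that $I_n^{(p)}=D_n$. As a function of $y$, the integrand has a Lipschitz $(p-1)$-th derivative, and its $p$-th derivative has modulus $\mathbf 1_{\{y<x\}}$. Apply (2.2) and expand to order $p-1$ about $R_n$. The polynomial terms vanish by $(M_p)$, so
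$$|I_n(x)|\le\frac2{p!}\,E_p\big[\,|\xi|^p;\ R_n-\Pi_n|\xi|\le x\big]\le C\tau(x)^{(1-\varepsilon)^2}.$$
The last step uses Hölder's inequality and (4.3).

By Theorem 1(a), each derivative of $I_n$ of order at least $p$ is uniformly bounded for large $n$. Since $\tau$ is nondecreasing, Lemma 2.3 on $[x-1,x]$ gives
$$|D_n(x)|\le C\tau(x)^{(1-\varepsilon)^3}.$$
The same argument with $(y-x)_+^p$, the interval $[x,x+1]$ and the second inequality of (4.2) gives this bound with $1-F(x)$ in place of $F(x)$. As $\varepsilon$ is arbitrary, the lemma follows. ∎

**Proposition 4.3.** *Theorem 2 holds when $Z_0$ has moments of all orders.*

*Proof.* Let $Q_n$ and $Q$ be the quantile functions of $F_n$ and $F$, so that $d_q(F_n,F)^q=\int_0^1|Q_n-Q|^q$. For fixed $u\in(0,1)$ and $n\geq3$, continuity of $F_n$ gives
$$F(Q_n(u))-F(Q(u))=-\lambda_p^nD_n(Q_n(u)).$$
Thus $Q_n(u)\to Q(u)$. By the mean value theorem and Theorem 1(a),
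$$\lambda_p^{-n}\big(Q_n(u)-Q(u)\big)\to-\Delta\,\frac{w_p(Q(u))}{f(Q(u))}.\tag{4.4}$$

To dominate this sequence, apply Lemma 4.2 with $\rho=\lambda_p^{4q}$ and $\varepsilon=1/(8q)$, and call its constant $C_0$. Suppose that $t:=\min(u,1-u)\ge\rho^n$, and put $h=3C_0\lambda_p^nt^{1-\varepsilon}$. Then $h/t\le3C_0\lambda_p^{n/2}\le1/2$ for large $n$.

At the points $x_\pm=Q(u\pm h)$ we have $T(x_\pm)+\rho^n\le5t/2$. Hence
$$|F_n(x_\pm)-(u\pm h)|<h .$$
So $F_n(x_-)<u<F_n(x_+)$, and therefore $x_-\le Q_n(u)\le x_+$. By (4.1), $Q'\le Ct^{-1-\varepsilon}$ on $[u-h,u+h]$. Consequently,
$$\lambda_p^{-nq}\,|Q_n(u)-Q(u)|^q\le Ct^{-2\varepsilon q}=Ct^{-1/4},$$
and the right side is integrable on $(0,1)$.

By Cauchy–Schwarz and (F3), the remaining values of $u$ contribute
$$\int_{\{t<\rho^n\}}|Q_n-Q|^q\,du\le(2\rho^n)^{1/2}\,d_{2q}(F_n,F)^q=O(\lambda_p^{2qn}),$$
which is negligible. Dominated convergence in (4.4) now shows that $\lambda_p^{-nq}d_q(F_n,F)^q$ converges to the finite limit $\int|\Delta w_p|^qf^{1-q}$.

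It remains to see that $\kappa_{p,q}<\infty$, and for this one initial law with $\Delta\ne0$ suffices. Add to $f$ a small multiple of the degree-$p$ Legendre polynomial for $[0,1]$, extended by zero. By (F1), this is the density of such a law. ∎

The next lemma reduces general initial laws to finitely supported ones.

**Lemma 4.4.** *Let $F_0$ be centred, $a>1$ and $E|Z_0|^a<\infty$. There is a finitely supported law $\tilde F_0$ with the same moments as $F_0$ of all integer orders at most $a$. Its iterates $\tilde F_n$, with densities $\tilde f_n$, satisfy*
$$\|f_n-\tilde f_n\|_1+\|f_n-\tilde f_n\|_\infty=o(\lambda_a^n),\qquad d_q(F_n,\tilde F_n)^q=\begin{cases}o(\lambda_a^n),&1\le q<a,\\ O(n^a\lambda_a^n),&q=a.\end{cases}$$

*Proof.* The mean of an integrable random vector lies in the convex hull of its range. Applying this to $(Z_0,Z_0^2,\dots,Z_0^{\lfloor a\rfloor})$ gives $\tilde F_0$.

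Proposition 3.1 applies to $F_0$ and $\tilde F_0$, with $u=0$. A coupling that leaves the common mass $\min(f_n,\tilde f_n)$ in place shows that
$$d_q(F_n,\tilde F_n)^q\le2^{q-1}\int|x|^q\,|f_n-\tilde f_n|\,dx.$$
This proves everything except the case $q=a$.

For that case, let $\tilde F_0$ be supported in $[-K,K]$, with $K\geq1$. Since $|g|\le1$, the law $\tilde F_n$ is supported in $[-M,M]$, where $M=K+n$. Fix a smooth function $\chi\ge0$ that is $0$ on $[-1,1]$ and $1$ outside $[-2,2]$. Each derivative of $\psi(x)=|x|^a\chi(x/M)$ is $O(\langle x\rangle^a)$ uniformly in $M$, and $\int\psi\,d\tilde F_n=0$. Proposition 3.1(i) therefore gives $E\psi(Z_n)\le C\lambda_a^n$. Hence
$$\int|x|^a|f_n-\tilde f_n|\,dx\le(2M)^a\|f_n-\tilde f_n\|_1+E\psi(Z_n)=O(n^a\lambda_a^n).\qquad∎$$

*Proof of Theorem 2.* We have $\lambda_{a_*}=\lambda_p^q$ and $a_*\ge p$. Bernoulli's inequality gives $a_*\ge q+1$. Apply Lemma 4.4 with $a=a_*$. The law $\tilde F_0$ satisfies $(M_p)$ with the same $\Delta$, and $d_q(F_n,\tilde F_n)=o(\lambda_p^n)$. Proposition 4.3 for $\tilde F_0$ and the triangle inequality complete the proof. ∎

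## 5. Proof of Theorem 3

**Lemma 5.1.** *If $F_0$ is centred and $\alpha<\infty$, then $\limsup_nP(|Z_n|>n^2)^{1/n}\ge\lambda_\alpha$.*

*Proof.* Unfolding the recursion, we can write
$$Z_n=K_n+\sum_{i=1}^{2^n}L_iZ^{(i)} .$$
Here $|K_n|\le n$, the $L_i\ge0$ sum to one, and each $L_i$ has the law of $\Pi_n$. The $Z^{(i)}\sim F_0$ are independent of each other and of $(K_n,L_1,\dots,L_{2^n})$.

The events
$$\Big\{L_i|Z^{(i)}|>2n^2,\quad\sum_{l\ne i}L_l|Z^{(l)}|\le n^2/2\Big\},\qquad1\le i\le2^n,$$
are disjoint, and each implies $|Z_n|>n^2$ when $n\ge2$. Given the weights, the two conditions are independent. By Markov's inequality, the second has conditional probability at least $1/2$ for large $n$. Thus, with $\Pi_n$ independent of $Z_0$,
$$P(|Z_n|>n^2)\ge2^{n-1}P(\Pi_n|Z_0|>2n^2).$$

Fix $a>\alpha$ and put $\beta=1/(a+1)$. The Poisson representation of $-\ln\Pi_n$ and Stirling's bound give
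$$P(\Pi_n\ge e^{-\beta n})\ge e^{-\beta n}\frac{(\beta n)^n}{n!}\ge\frac{\beta^ne^{a\beta n}}{e\sqrt n}.$$
Therefore
$$P(|Z_n|>n^2)\ge\frac{\lambda_a^n\,b_n}{2e\sqrt n},\qquad b_n=e^{a\beta n}\,P(|Z_0|>2n^2e^{\beta n}).$$
Since $E|Z_0|^a=\infty$, we have $\sum_nn^{2a}b_n=\infty$. Hence $\limsup b_n^{1/n}\ge1$. Now let $a\downarrow\alpha$. ∎

*Proof of Theorem 3.* For the three non-Wasserstein distances, read $q=1$ below.

*Upper bounds.* If $\alpha=1$, the claimed rate is $1$, and the distances are bounded by (F2) and (F3).

Otherwise choose $a>1$ with $a\ge\max(q,p-1)$ and $E|Z_0|^a<\infty$. The supremum of such $a$ is $\alpha$. The law $\tilde F_0$ of Lemma 4.4 satisfies $(M_p)$, so by Theorems 1 and 2 each distance between $\tilde F_n$ and $F$ is $O(\lambda_p^n)$. By Lemma 4.4, the corresponding distance between $F_n$ and $\tilde F_n$ is $O(n\lambda_a^{n/q})$. Taking the infimum over $a$ gives the upper bounds.

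*Lower bounds.* By (F1), $P(|Y|>n^2-1)=O(e^{-n^2})$. In any coupling, $E|Z_n-Y|^q\ge P(|Z_n-Y|>1)$. It follows that
$$\min\{d_q(F_n,F)^q,\ 2d_{KS}(F_n,F)\}\ge P(|Z_n|>n^2)-O(e^{-n^2}).$$
We also have
$$d_{KS}(F_n,F)\le d_{TV}(F_n,F)=\int(f-f_n)_+\le2n^2\|f_n-f\|_\infty+O(e^{-n^2}).\tag{5.1}$$
Lemma 5.1 now gives the lower bound $\lambda_\alpha^{1/q}$, which is trivial when $\alpha=\infty$.

If $E|Z_0|^p=\infty$, then $\alpha\le p$, so $\lambda_\alpha^{1/q}\ge\lambda_p$ and we are done. Otherwise $(M_p)$ holds with $\Delta\ne0$. The lower bound $\lambda_p$ then follows from Theorem 1, from Theorem 2 for $d_1$ (where $a_*=p$), and from $d_q\ge d_1$. ∎

## 6. Proof of Theorem 4

Theorem 3 gives lower bounds only along a subsequence. To get a bound for every large $n$, we must rule out cancellation between the tails of $F_0$ and its truncated moments. As before, $\delta_n$ is the difference of the characteristic functions of $F_n$ and $F$.

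**Proposition 6.1.** *Let $F_0$ be centred, let $k\ge2$ be even, and suppose $EZ_0^k=\infty$. Then for all large $n$,*
$$\sup_{|t|\le n^{-3}}|\delta_n(t)|\ge c\,n^{-3k}\lambda_k^n .$$

*Proof.* Put $s=n^{-3}$ and $\Theta=s\Pi_n$, with $\Theta$ independent of $Z_0$ and $Y$. Let $\omega(x)=\min(x^k,1)$, and define
$$\mathcal A=\sup_{|t|\le1}|E\,\delta_0(t\Theta)|,\qquad\mathcal B=\sup_{|t|\le1}E\,|\delta_0(t\Theta)|,\qquad\mathcal M=E\,\omega(\Theta Z_0).$$
By (2.1), $\delta_n(st)=2^nE[e^{istR_n}\delta_0(t\Theta)]$. Also $E[\,|R_n|\mid\mathbf U]\le n+C$, by (F3). Hence
$$2^{-n}\sup_{|t|\le s}|\delta_n(t)|\ge\mathcal A-Cns\,\mathcal B.\tag{6.1}$$
We will show that $\mathcal M\le C\mathcal A$ and $\mathcal B\le Cn\mathcal A$ for large $n$.

*Step 1: $\mathcal M\le C\mathcal A$.* For $0\le\theta\le1$ we have $\omega(\theta x)\ge\theta^k\omega(x)$. Thus
$$\mathcal M\ge s^k(k+1)^{-n}\,E\min(Z_0^k,s^{-k}),\tag{6.2}$$
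and the last expectation tends to infinity. On the other hand, $E\omega(\Theta Y)\le s^k(k+1)^{-n}EY^k$. Therefore
$$E\,\omega(\Theta Y)=o(\mathcal M).\tag{6.3}$$

Let $\chi(x)=\int_0^1\sin^k(tx/k)\,dt$. This function is continuous and positive away from $0$. It is asymptotic to a positive multiple of $x^k$ at $0$, and it has a positive limit at infinity. So $c\,\omega\le\chi\le C\omega$.

Expanding the sine shows that $\chi$ is the Fourier transform of a signed measure on $[-1,1]$ of total variation at most one. Hence
$$\mathcal A\ge E\chi(\Theta Z_0)-E\chi(\Theta Y)\ge c\mathcal M-o(\mathcal M).$$

*Step 2: truncated moments.* For $1\le j<k$ and $\theta>0$, put
$$m_j(\theta)=\int x^j\,\mathbf 1_{\{\theta|x|\le1\}}\,d(F_0-F)(x).$$
Use Taylor's theorem where $\theta|x|\le1$, and $|e^{it\theta x}-1|\le2$ elsewhere. For $|t|\le1$ this gives
$$\Big|\delta_0(t\theta)-\sum_{j=1}^{k-1}\frac{(it)^j}{j!}\,\theta^jm_j(\theta)\Big|\le2\int\omega(\theta x)\,d(F_0+F)(x).\tag{6.4}$$
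Put $\theta=\Theta$ and take expectations. By (6.3) and Step 1, the polynomial $\sum_j(it)^jE[\Theta^jm_j(\Theta)]/j!$ is bounded by $C\mathcal A$ on $[-1,1]$. Its degree is less than $k$, so its coefficients satisfy
$$|E[\Theta^jm_j(\Theta)]|\le C\mathcal A.\tag{6.5}$$

*Step 3: $\mathcal B\le Cn\mathcal A$.* Let $\Gamma=-\ln\Pi_n$. We claim that for every real $y$,
$$\min\{P_j(\Gamma\ge y),P_j(\Gamma<y)\}\le2n\,P_j(y\le\Gamma\le y+1).\tag{6.6}$$
This is trivial for $y\le0$. For $y>0$, let $N$ count the points in $[0,y)$ of the Poisson process whose $n$-th point is $\Gamma$. Its mean is $\nu=(j+1)y$.

* If $\nu\ge n-1$, the Poisson probabilities are nondecreasing up to $n-1$. So $P_j(\Gamma\ge y)\le nP_j(N=n-1)$.
* If $\nu<n-1$, their successive ratios from $n-1$ onwards are at most $(n-1)/n$. So $P_j(\Gamma<y)\le nP_j(N=n-1)$.

Since $P_j(y\le\Gamma\le y+1)\ge(1-e^{-j-1})P_j(N=n-1)$, the claim follows.

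Any event $\mathcal E$ satisfies $E_j|\mathbf 1_{\mathcal E}-P_j(\mathcal E)|\le2\min\{P_j(\mathcal E),1-P_j(\mathcal E)\}$. Apply this to the event $\{\Theta|x|\le1\}=\{\Gamma\ge\ln(s|x|)\}$ and use (6.6). We obtain
$$E_j\big|m_j(\Theta)-E_jm_j(\Theta)\big|\le4n\int|x|^j\,P_j\big(e^{-1}\le\Theta|x|\le1\big)\,d(F_0+F)(x).$$
For functions of $\Theta$, the density of $P_j$ with respect to $P$ is $\Theta^j/E\Theta^j$. Multiplying by $E\Theta^j$ therefore yields
$$E\big[\Theta^j|m_j(\Theta)|\big]\le\big|E[\Theta^jm_j(\Theta)]\big|+4n\int E\big[\,|\Theta x|^j;\ e^{-1}\le\Theta|x|\le1\big]\,d(F_0+F)(x).$$
The integrand is at most $e^kE\omega(\Theta x)$. By (6.3), (6.5) and Step 1, the right side is at most $C\mathcal A+Cn\mathcal M\le Cn\mathcal A$. Inserting this in (6.4) gives $\mathcal B\le Cn\mathcal A$.

*Conclusion.* Since $n^2s\to0$, the right side of (6.1) is at least $\mathcal A/2\ge c\mathcal M$ for large $n$. Now apply (6.2). ∎

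*Proof of Theorem 4.* If $E|Z_0|^p<\infty$, use Theorem 1 and Theorem 2 for $d_1$, together with $d_q\ge d_1$.

Otherwise $k$ is even and $EZ_0^k=\infty$, so Proposition 6.1 applies. For $|t|\le n^{-3}$ we have $|\delta_n(t)|\le d_1(F_n,F)\le d_q(F_n,F)$. Integration by parts on $[-n^2,n^2]$ also gives
$$|\delta_n(t)|\le4d_{KS}(F_n,F)+P(|Z_n|>n^2)+P(|Y|>n^2)\le6d_{KS}(F_n,F)+O(e^{-n^2}).$$
Together with (5.1), these inequalities prove the theorem. ∎

**Remark 6.2.** For each odd $p\ge3$ there is a centred $F_0$ with $p(F_0)=p$ and
$$\liminf_nd_{TV}(F_n,F)^{1/n}=\lambda_{p+1}.$$
So the exceptional case in Theorem 4 is necessary, and the upper limits in Theorem 3 need not be limits.

For $x\ge2$, let $\nu_x$ be the signed measure with atoms of mass $x^{-p}$ at $\pm x$ and a polynomial density of degree at most $p$ on $[0,1]$. Choose the polynomial so that the moments of $\nu_x$ of orders $0,\dots,p$ vanish. Since $p$ is odd, the polynomial is $O(1/x)$ uniformly on $[0,1]$. Put
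$$G^{(i)}=F+\sum_{l\le i}\nu_{x_l},\qquad F_0=F+\sum_{l\ge1}\nu_{x_l}.$$
By (F1), these are probability laws when $\sum1/x_l$ is small enough. The moments of $F_0$ of order less than $p$ agree with those of $F$, and $E|Z_0|^p=\infty$.

Choose the $x_l$ inductively. Each $G^{(i)}$ satisfies $(M_{p+1})$, so Theorem 1 gives $n_i>n_{i-1}$ with $d_{TV}(S^{n_i}G^{(i)},F)\le n_i\lambda_{p+1}^{n_i}$. By (2.1), $d_{TV}(S^nG,S^nH)\le2^nd_{TV}(G,H)$. We may therefore require all later $x_l$ to be so large that $d_{TV}(F_{n_i},F)\le2n_i\lambda_{p+1}^{n_i}$. Theorem 4 gives the matching lower bound.
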